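\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Jbr}[1]{\langle #1\rangle}

\begin{document}
\title[Hartree equation with a superquadratic interaction]
{Well-posedness and non-uniqueness for the Hartree equation with a superquadratic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree equation with interaction potential $-\lambda|x|^\gamma$ in its energy space. Well-posedness was known for $0<\gamma\le2$, with only conditional uniqueness for $1<\gamma<2$. We remove that condition and treat $\gamma>2$. A repulsive interaction with $\gamma>2$ admits no nonzero finite-energy solution on any time interval. An attractive interaction gives global solutions for every $\gamma$, and they are unconditionally unique if $\gamma\le4$ or if the datum has $\gamma-2$ derivatives of the natural weighted scale. Uniqueness in the energy space is false for $\gamma>6$ in dimensions $d\ge2$: a smooth positive radial datum has a continuum of solutions.
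\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{nH}\tag{nH}
 i\partial_tu+\tfrac12\Delta u=-\lambda(|x|^\gamma*|u|^2)u,\qquad u(0)=u_0,
\end{equation}
where $(t,x)\in\R\times\R^d$, $d\ge1$, $\gamma>0$ and $\lambda\neq0$. The interaction is attractive for $\lambda<0$ and repulsive for $\lambda>0$. Interactions that grow at infinity arise from the Schr\"odinger--Poisson system in one and two dimensions \cite{DR,M1}.

Masaki \cite[Theorems 1.1, 1.4 and A.1]{M2} proved that \eqref{nH} is globally well-posed in the energy space for $0<\gamma\le2$. For $1<\gamma<2$ his uniqueness statement is restricted to solutions with constant momentum. His method extracts the linear potential $\lambda\norm{u_0}_{L^2}^2|x|^\gamma$ in the center-of-mass frame and treats the rest as a perturbation, which is bounded in $x$ when $\gamma\le2$. Superquadratic \emph{external} potentials are studied in \cite{YZ,Ca}, among others. We know of no earlier result on \eqref{nH} for $\gamma>2$, and this range is our main subject.

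Let $\Sigma^{s,r}=\{f\in H^s:\Jbr{x}^rf\in L^2\}$. The \emph{energy space} is $\Sigma=\Sigma^{1,\gamma/2}$. For $\gamma>2$ we also use
\[
 H_0=-\tfrac12\Delta+\Jbr{x}^\gamma,\qquad \norm{f}_{\HH^k}=\norm{H_0^{k/\gamma}f}_{L^2}\quad(|k|\le\gamma),
\]
so that $\HH^{\gamma/2}=\Sigma$ and $\HH^\gamma=\Sigma^{2,\gamma}$. In general $\HH^k=\Sigma^{2k/\gamma,k}$ for $k\ge0$ (see \cite{YZ}). A \emph{solution} on an interval $I$ is any $u\in C(I;L^2)\cap L^\infty_{\rm loc}(I;\Sigma)$ that satisfies the equation in distributions. We write
\[
 \rho=|u|^2,\qquad j=\im(\bar u\nabla u),\qquad V=|x|^\gamma*\rho .
\]
The mass, center of mass, momentum and energy are
\[
 M=\int\rho,\quad X[u]=\int x\rho,\quad P[u]=\int j,\quad
 E[u]=\frac12\int|\nabla u|^2-\frac\lambda2\int V\rho .
\]
The $L^2$ norm and inner product are denoted by $\norm\cdot$ and $\Jbr{\cdot,\cdot}$.

\subsection{Main result 1 -- well-posedness}

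\begin{theorem}\label{T1}
Let $d\ge1$. Assume that $0<\gamma\le2$, or that $2<\gamma\le4$ and $\lambda<0$. Then every $u_0\in\Sigma$ has a solution $u\in C(\R;\Sigma)$, and any solution with datum $u_0$ is a restriction of $u$. The map $u_0\mapsto u$ is continuous from $\Sigma\setminus\{0\}$ to $C([-T,T];\Sigma)$ for every $T$.
\end{theorem}

For $\gamma\le2$ the only new point is unconditional uniqueness when $1<\gamma<2$. The case $2<\gamma\le4$ is contained in the next theorem.

\begin{theorem}\label{T2}
Let $d\ge1$, $\gamma>2$, $\lambda<0$ and $\gamma/2\le k<\gamma$.
\begin{enumerate}
\item Every $u_0\in\HH^k$ has a global solution. Every solution with this datum is continuous with values in $\HH^k$ and conserves $M$, $P$ and $E$.
\item If $k\ge\gamma-2$, the solution is unique, and $u_0\mapsto u$ is continuous from $\HH^k\setminus\{0\}$ to $C([-T,T];\HH^k)$ for every $T$.
\item The data with exactly one global solution contain a dense $G_\delta$ subset of $\Sigma$.
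\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma>2$ the flow is not continuous at $0\in\Sigma$. Take $u_0=\epsilon e^{i\xi\cdot x}\varphi$ with $|\xi|=\epsilon^{-2/\gamma}$ and $\varphi$ a real, even, normalized Schwartz function. Then $u_0\to0$ in $\Sigma$, but $X[u(t)]=\epsilon^2t\xi$, so $\int|x|^\gamma\rho(t)\ge|t|^\gamma$ by Jensen's inequality.
\end{remark}

\subsection{Main result 2 -- the repulsive case}

\begin{theorem}\label{T3}
Let $d\ge1$, $\gamma>2$ and $\lambda>0$. The only solution on a nonempty open interval is $u\equiv0$.
\end{theorem}

Thus for $\lambda>0$ the problem is well-posed in $\Sigma$ exactly when $\gamma\le2$. It is classical that $-\Delta-|x|^\gamma$ is not essentially self-adjoint for $\gamma>2$ \cite{RS}. Theorem \ref{T3} says more, since it excludes every nonzero datum, however smooth and localized.

\subsection{Main result 3 -- non-uniqueness}

One might expect Theorem \ref{T1} to hold for all $\gamma$ when $\lambda<0$. It does not.

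\begin{theorem}\label{T4}
Let $d\ge2$, $\gamma>6$ and $\lambda<0$. There is a smooth positive radial function $u_0$, belonging to $\HH^k$ for every $k<\gamma-3$ and in particular to $\Sigma$, with the following property. Besides a radial solution, it has a global solution that is not radial on any interval $[0,T]$, $T>0$. The rotations of the latter form a continuum of solutions with datum $u_0$. For $\lambda=-1$ one may take
\begin{equation}\label{datum}
 u_0(x)=C\Jbr{x}^{3-\gamma-d/2}\bigl(\log(2+|x|^2)\bigr)^{7/2},\qquad\norm{u_0}=1 .
\end{equation}
\end{theorem}

\begin{remark}
All these solutions conserve mass, momentum and energy. For $\gamma>6$ and $d\ge2$, the uniqueness threshold in the scale $\HH^k$ lies between $\gamma-3$ and $\gamma-2$. We do not decide whether uniqueness holds for \emph{every} datum in $\Sigma$ when $\lambda<0$ and either $4<\gamma\le6$, or $d=1$ and $\gamma>4$.
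\end{remark}

\subsection{Expansion of the interaction}

We explain the exponents $4$ and $6$ by a formal computation. Following \cite{M2}, we remove from $|x-y|^\gamma$ the terms that are determined by $M$ and $X[u]$. We also remove their mirror images, obtained by exchanging $x$ and $y$, because a phase and a momentum boost absorb them. What remains has size $|x|^{\gamma-2}|y|^2$ for $|y|\le|x|$ and large $\gamma$. This is at most $|x|^{\gamma/2}|y|^{\gamma/2}$ precisely when $\gamma\le4$.

For larger $\gamma$, put
\begin{equation}\label{AB}
 B=x_1^2-|x|^2/d,\quad A=|x|^{\gamma-4}B,\quad\beta=\int B\rho,\quad a=\int A\rho .
\end{equation}
For an even, axisymmetric solution the main non-radial part of $V$ is a multiple of $\beta A+aB$. The first term turns long, nearly radial orbits and so changes $a$. The second deforms the core of the solution and so changes $\beta$. After averaging over the fast radial motion one finds, up to positive constants,
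\[
 \beta''\approx-a,\qquad a''\approx\beta\int|x|^{2\gamma-6}\rho .
\]
If $\gamma>6$, the last integral can diverge at finite energy. Only radii below a negative power of $|\beta|$ respond linearly, so \eqref{datum} leads to $\beta''''\approx-|\log|\beta||^8\beta$. The growth rate $|\log|\beta||^2$ violates Osgood's condition, and $\beta$ can leave zero in finite time.

This feedback is an analogue of the radial orbit instability of stellar dynamics \cite{LB,MP}. Huang, Wu and Xiong \cite{HWX} recently proved non-uniqueness for the Vlasov--Poisson system. They too pass to the limit in vanishing perturbations, but their amplification mechanism is different.

Theorem \ref{T3} is proved in Section 2, Theorems \ref{T1} and \ref{T2} in Section 3, and Theorem \ref{T4} in Section 4.

\section{Proof of Theorem \ref{T3}}

Every solution has $\partial_tu\in L^\infty_{\rm loc}(I;\Sigma')$ and hence conserves mass. Replacing a nonzero $u$ by $M^{-1/2}\mu^{d/2}u(\mu^2t,\mu x)$ changes $\lambda$ into $\lambda M\mu^{\gamma+2}$. So we may assume $M=|\lambda|=1$ when convenient.

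\begin{lemma}\label{Lvir}
Let $\gamma>1$. Every solution satisfies $\frac{d}{dt}X[u]=P[u]$ and $\frac d{dt}P[u]=0$. If $\Phi$ is smooth and its derivatives of orders $1$ to $4$ are bounded, then
\begin{equation}\label{vir}
 \frac{d^2}{dt^2}\int\Phi\rho=\int D^2\Phi(\nabla u,\nabla\bar u)-\frac14\int\rho\,\Delta^2\Phi+\lambda\int\rho\,\nabla\Phi\cdot\nabla V .
\end{equation}
\end{lemma}
\begin{proof}
Since $V$ is locally Lipschitz in $x$, mollifying the equation gives
\[
 \partial_t\rho+\operatorname{div}j=0,\qquad
 \partial_tj+\operatorname{div}\re(\nabla\bar u\otimes\nabla u)-\tfrac14\nabla\Delta\rho=\lambda\rho\nabla V
\]
in distributions. The functions $x\rho$, $j$, $|\nabla u|^2$ and $\rho\nabla V$ are bounded in $L^1$, locally in time. We may therefore test with $\Phi$ and $\nabla\Phi$ after a cutoff, and then remove the cutoff. Finally, $\int\rho\nabla V=0$ because $\nabla|x|^\gamma$ is odd.
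\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $u$ is a solution with $M=\lambda=1$. Shrinking $I$, we may assume that $u$ is bounded in $\Sigma$. By convexity, $x\cdot\nabla_x|x-y|^\gamma\ge|x-y|^\gamma-|y|^\gamma$. Hence
\begin{equation}\label{rep}
 x\cdot\nabla V\ge c|x|^\gamma-C .
\end{equation}

\subsubsection*{Step 1}
We show that $\Jbr x^n(\rho+|\nabla u|^2)\in L^1_{\rm loc}(I;L^1)$ for all $n$. Suppose that $\Jbr x^n\rho$ lies in this space for some $n\ge2$, as it does for $n=2$. Take $\zeta\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$. Define $F$ by $F(0)=F'(0)=0$ and $F''(s)=n(n-1)s^{n-2}\zeta(s/\varrho)$.

The function $\Phi=F(\Jbr x)$ is convex and satisfies the hypothesis of Lemma \ref{Lvir}. Moreover $|\Phi|+|\Delta^2\Phi|+F'(\Jbr x)\lesssim\Jbr x^n$ uniformly in $\varrho\ge1$. Test \eqref{vir} with a nonnegative function of time, use \eqref{rep}, and let $\varrho\to\infty$. By Fatou's lemma, $\Jbr x^{n+\gamma-2}\rho$ and $\Jbr x^{n-2}|\nabla u|^2$ lie in $L^1_{\rm loc}(I;L^1)$. Since $\gamma>2$, the claim follows by induction. In particular, \eqref{vir} holds for every polynomial $\Phi$.

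\subsubsection*{Step 2}
Fix $\tau>0$ and an integer $k\ge\tau+2$, and put
\[
 \varepsilon=\tau/k,\quad q=1+\varepsilon|x|^2,\quad\phi=\tfrac k2\log q,\quad f=e^\phi u,\quad m=\norm f^2 .
\]
Let $S=-i(\nabla\phi\cdot\nabla+\frac12\Delta\phi)$. Then $m'=2\Jbr{Sf,f}$. Integration by parts turns \eqref{vir} with $\Phi=q^k$ into the identity used for logarithmic convexity in \cite{EKPV}:
\begin{multline*}
 m''=4\norm{Sf}^2+2\int D^2\phi(\nabla f,\nabla\bar f)\\
 +\int\bigl(2D^2\phi(\nabla\phi,\nabla\phi)-\tfrac12\Delta^2\phi+2\nabla\phi\cdot\nabla V\bigr)|f|^2 .
\end{multline*}
Here $\nabla\phi=\tau x/q$ and $D^2\phi=\frac\tau q\,\mathrm{Id}-\frac2k\nabla\phi\otimes\nabla\phi$. We also have $\Delta^2\phi=O(\tau\varepsilon q^{-2})$ and
\[
 \norm{\nabla\phi\cdot\nabla f}^2=\norm{Sf}^2+\int O(\tau^2q^{-2})|f|^2 .
\]
Using $4\norm{Sf}^2\ge m'^2/m$ and \eqref{rep}, we obtain
\[
 m''\ge\Bigl(1-\frac1k\Bigr)\frac{m'^2}m+\tau\int\Bigl(2c|x|^\gamma+2\tau^2|x|^2\frac{1-\varepsilon|x|^2}{q^3}-C\Bigr)q^{k-1}\rho ,
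\]
with $c$ and $C$ independent of $\tau$ and $k$. Choose $k$ so large that $c|x|^\gamma\ge3\tau^2|x|^2$ whenever $\varepsilon|x|^2\ge1/2$. Then the last bracket is at least $c|x|^\gamma+\frac14\tau^2|x|^2-C$ everywhere.

Set $G=(m^{1/k}-1)/\varepsilon$ and $d\pi=m^{1/k-1}q^{k-1}\rho\,dx$. H\"older's inequality gives $\pi(\R^d)\le1$ and $G\ge\int|x|^2\rho$. Since $\int q\,d\pi=1+\varepsilon G$, we get $\int|x|^2d\pi\ge G$, and hence $\int|x|^\gamma d\pi\ge G^{\gamma/2}$. Therefore
\[
 G''\ge cG^{\gamma/2}+\tfrac14\tau^2G-C .
\]
Test this with $\chi^p$, where $0\le\chi\in C_c^\infty(I)$ is nonzero and $p=2\gamma/(\gamma-2)$. By Young's inequality, $|(\chi^p)''|G\le c\chi^pG^{\gamma/2}+C$. Thus $\tau^2\iint\chi^p|x|^2\rho\,dx\,dt\le C$ for every $\tau$, which contradicts $M=1$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Uniqueness}

\begin{proposition}\label{Puniq}
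Let $\gamma>0$, $\lambda\in\R$ and $\kappa=\max(\gamma/2,\gamma-2)$. Let $u,v$ be solutions with the same datum such that $\Jbr x^\kappa u$ and $\Jbr x^\kappa v$ lie in $L^\infty_{\rm loc}(I;L^2)$. Then $u=v$.
\end{proposition}
\begin{proof}
Assume that $I$ is compact and $M=1$. If $\gamma>2$, Lemma \ref{Lvir} and a common Galilean transformation reduce us to $X=P=0$ for both solutions. Put
\[
 K(x,y)=|x-y|^\gamma-|x|^\gamma-|y|^\gamma+\mathbf 1_{\{\gamma>2\}}\,\gamma\,(|x|^{\gamma-2}+|y|^{\gamma-2})\,x\cdot y .
\]
For $|y|\le|x|$, Taylor's formula gives $|K|\lesssim|x|^{\gamma-1}|y|+|y|^\gamma$ if $\gamma\le2$, and $|K|\lesssim|x|^{\gamma-2}|y|^2+|x||y|^{\gamma-1}$ if $\gamma>2$. Since $K$ is symmetric, $|K|\lesssim\Jbr x^\kappa\Jbr y^\kappa$ in both cases. With $\mathcal N_u=-\lambda\int K(\cdot,y)|u(y)|^2dy$ we have
\[
 -\lambda V_u=-\lambda|x|^\gamma+\mathcal N_u+m_u(t)+F_u(t)\cdot x .
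\]
Here $m_u$ and $F_u$ are bounded, and $F_u=0$ if $\gamma\le2$. Define
\[
 b=\int_0^t(F_v-F_u),\quad\vartheta=\int_0^t\bigl(m_v-m_u-\tfrac12|b|^2\bigr),\quad\tilde v=e^{i\vartheta+ib\cdot x}v .
\]
Then
\[
 i\partial_t\tilde v+\tfrac12\Delta\tilde v+\lambda V_u\tilde v=(\mathcal N_v-\mathcal N_u)\tilde v+ie^{i\vartheta+ib\cdot x}\,b\cdot\nabla v .
\]
Let $\delta=\norm{u-\tilde v}$. Since $|v|=|\tilde v|$, the bound on $K$ gives $\norm{(\mathcal N_v-\mathcal N_u)\tilde v}\lesssim\delta$. If $\gamma\le2$ then $b=0$. If $\gamma>2$ then $b=P[\tilde v]-P[u]$, so $|b|\le\delta(\norm{\nabla u}+\norm{\nabla\tilde v})\lesssim\delta$. Thus $|\frac d{dt}\delta^2|\lesssim\delta^2$, and $\delta=0$. It follows that $|u|=|v|$, so $b=0$, $\vartheta=0$ and $u=v$.
\end{proof}

Together with the results of \cite{M2}, this proves Theorem \ref{T1} for $\gamma\le2$. From now on $\gamma>2$ and $\lambda=-1$.

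\subsection{The linear flow along a solution}

For real $W$ and $f\in C_c^\infty$,
\begin{equation}\label{graph}
 \norm{(-\tfrac12\Delta+W)f}^2=\tfrac14\norm{\Delta f}^2+\norm{Wf}^2+\int W|\nabla f|^2-\tfrac12\int|f|^2\Delta W .
\end{equation}
Suppose that $W\sim\Jbr x^\gamma$ and $|\Delta W|\lesssim\Jbr x^\gamma$. Then $-\frac12\Delta+W$ is essentially self-adjoint on $C_c^\infty$ \cite{RS}, and \eqref{graph} shows that its domain is $\Sigma^{2,\gamma}$.

\begin{lemma}\label{Lmap}
Let $0\le r\le\gamma$ and $|k|,|k-r|\le\gamma$. If $|\partial^\alpha b|\lesssim\Jbr x^r$ for $|\alpha|\le2$, then multiplication by $b$ maps $\HH^k$ to $\HH^{k-r}$. For $0\le k\le r$ the bound with $\alpha=0$ suffices. Moreover, $\nabla$ maps $\HH^k$ to $\HH^{k-\gamma/2}$ for $-\gamma/2\le k\le\gamma$.
\end{lemma}
\begin{proof}
Functions with two bounded derivatives act on $\HH^\gamma$, and by duality on $\HH^{-\gamma}$. The weight $\Jbr x^\gamma$ maps $\HH^\gamma$ to $L^2$ and $L^2$ to $\HH^{-\gamma}$. Complex interpolation of the family $\Jbr x^z$ gives the first claim. For the second, write $b=\Jbr x^{r-k}b_0\Jbr x^k$ with $b_0$ bounded. The third follows from \eqref{graph}, duality and interpolation.
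\end{proof}

\begin{proposition}\label{Plin}
Let $u$ be a solution on a compact interval $I$, with $\norm{u}_{L^\infty(I;\Sigma)}\le D$ and $M\ge1/D$. Then $H(t)=-\frac12\Delta+V(t)$ has a unitary propagator $U(t,s)$. It is bounded on $\HH^k$ for $|k|\le\gamma$, with a bound depending only on $D$ and $|I|$, and it is strongly continuous for $|k|<\gamma$. Furthermore $u(t)=U(t,s)u(s)$, and $E[u]$ is constant.
\end{proposition}
\begin{proof}
The potential $V$ need not be Lipschitz in time, so we split it. Take a smooth $\zeta:(0,\infty)\to[0,1]$ with $\zeta(r)+\zeta(1/r)=1$ and $\zeta(r)=0$ for $r\ge2$. Let $K_1(x,y)=|x-y|^\gamma\zeta(\Jbr y/\Jbr x)$. Then $V=V_1+V_2$, where
\[
 V_1(x)=\int K_1(x,y)\rho(y)\,dy,\qquad V_2(y)=\int K_1(x,y)\rho(x)\,dx .
\]
The derivatives of $K_1$ of order at most $2$ are $O(\Jbr x^\gamma)$. Hence $V_2$ is bounded in $C_b^2$, $V_1+C\sim\Jbr x^\gamma$ and $|\Delta V_1|\lesssim\Jbr x^\gamma$. The continuity equation gives
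\[
 \partial_tV_1(x)=\int\nabla_yK_1(x,y)\cdot j(y)\,dy=O(\Jbr x^{\gamma-1}).
\]
So $H_1(t)=-\frac12\Delta+V_1(t)$ is self-adjoint on $\HH^\gamma$, with uniformly equivalent graph norms, and it is Lipschitz in $t$ as a map $\HH^\gamma\to L^2$. By Kato's theorem \cite{Ka}, such a family has a unitary propagator that is bounded on $\HH^\gamma$. The operator $V_2$ is bounded on $L^2$ and on $\HH^\gamma$, and we add it by the Dyson series. Duality, interpolation and density give the assertions on $\HH^k$.

Solutions of the linear equation in $L^\infty(I;\Sigma)$ conserve the $L^2$ norm and are therefore unique. Hence $u(t)=U(t,s)u(s)$. For $f=U(\cdot,s)f_0$ with $f_0\in\HH^\gamma$,
\[
 \frac d{dt}\Jbr{H_1f,f}=\int|f|^2\partial_tV_1-\int\nabla V_2\cdot\im(\bar f\nabla f).
\]
By density this extends to $f_0\in\Sigma$. For $f=u$, both integrals on the right equal $\iint\rho(x)\nabla_yK_1(x,y)\cdot j(y)$, while $\Jbr{H_1u,u}=E[u]$.
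\end{proof}

\subsection{Existence and compactness}

\begin{proposition}\label{Pex}
\textup{(1)} Every $u_0\in\Sigma$ has a global solution that is invariant under all orthogonal maps preserving $u_0$.

\textup{(2)} Let $\gamma/2\le k<\gamma$, and let $u_n$ be global solutions with $u_n(0)\to u_0\ne0$ in $\HH^k$. Then a subsequence converges in $C([-T,T];\HH^k)$, for every $T$, to a solution with datum $u_0$.
\end{proposition}
\begin{proof}
(1) Let $u_0\neq0$, and replace the kernel by the bounded Lipschitz function $w_n=\min(|x|,n)^\gamma$. The standard contraction argument gives a unique global $H^1$ solution $u_n$. It conserves its mass and energy and inherits the symmetries of $u_0$.

Thus $\norm{\nabla u_n}$ and $\int(w_n*\rho_n)\rho_n$ are bounded, and $\norm{xu_n(t)}\le C\Jbr t$. Half of the mass lies in a ball of radius $C\Jbr t$, so $\int w_n\rho_n$ is bounded locally in time. By the Arzel\`a--Ascoli theorem and Fatou's lemma, a subsequence converges in $C_{\rm loc}(\R;L^2)$ to some $u\in L^\infty_{\rm loc}(\R;\Sigma)$.

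Let $V_n=w_n*\rho_n$. For bounded $x$ we have $|w_n(x-y)-w_n(y)|\lesssim1+w_n(y)^{1-1/\gamma}$. Hence $V_n-V_n(t,0)\to V-V(t,0)$ locally uniformly. A subsequence of $V_n(\cdot,0)$ converges weak-$*$ in $L^\infty_{\rm loc}$. So $u$ solves the equation with potential $V+c(t)$ for a locally bounded real function $c$, which a phase factor removes.

(2) Jensen's inequality gives $\int V\rho\ge M\int|x-X[u]/M|^\gamma\rho$. By the conservation laws, $u_n$ is therefore bounded in $\Sigma$ on $[-T,T]$. The propagators $U_n$ are then uniformly bounded on $\HH^k$ and on $\HH^\gamma$. Approximate $u_0$ by elements of $\HH^\gamma$, which embeds compactly in $\HH^k$. This shows that $\{U_n(t,0)u_n(0)\}_{n,\,|t|\le T}$ is relatively compact in $\HH^k$. Since $\partial_tu_n$ is bounded in $\Sigma'$, the Arzel\`a--Ascoli theorem applies, and the limit is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
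Part (1) follows from Lemma \ref{Lvir} and Propositions \ref{Plin} and \ref{Pex}. If $k\ge\gamma-2$, then (1) and Lemma \ref{Lmap} show that every solution satisfies the hypothesis of Proposition \ref{Puniq}. This gives uniqueness, and Proposition \ref{Pex}(2) then gives continuity.

For (3) we use the usual Baire category argument. Consider the diameter in $C([-T,T];L^2)$ of the set of global solutions with datum $u_0$. By Proposition \ref{Pex}(2) it is upper semicontinuous on $\Sigma\setminus\{0\}$, and by (2) it vanishes on a dense set. Its zero set is therefore a dense $G_\delta$. Intersect over $T\in\mathbb N$.
\end{proof}

Taking $k=\gamma/2$ completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T4}}

Let $\lambda=-1$ and $\eta=\frac18\min(1,\gamma-6)$, and use the notation \eqref{datum} and \eqref{AB}. For small $\epsilon>0$, let $u_0^\epsilon$ be the $L^2$-normalization of $u_0+\epsilon Be^{-|x|^2}$. Proposition \ref{Pex} provides a radial solution with datum $u_0$. It also provides a solution $u=u^\epsilon$ with datum $u_0^\epsilon$ that is invariant under $O(1)\times O(d-1)$; in particular $u$ is even in $x$. Along a sequence $\epsilon\to0$,
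\[
 u^\epsilon\to u^*\quad\text{in }C([0,1];\HH^{\gamma-3-\eta}),
\]
where $u^*$ is a global solution with datum $u_0$. We shall prove that $u^*$ is not radial on any $[0,T]$. This suffices, because $SO(d)$ is connected.

Constants in this section do not depend on $\epsilon$, on $t\in[0,1]$, or on the dyadic number $R\in\{1,2,4,\dots\}$. The exponent $\theta>0$ may decrease from line to line. We write $\I g(t)=\int_0^tg$. A bar now denotes an average, not a complex conjugate.

\subsection{Measuring the loss of symmetry}

The letter $L$ runs over the vector fields $x_j\partial_k-x_k\partial_j$, $j<k$. The average of $f$ over $SO(d)$ is $f^\#$, and $f$ has \emph{mean zero} if $f^\#=0$. Put
\[
 J=R^{-\gamma}H_0+R^\gamma H_0^{-1},\quad\norm f_R=\norm{J^{-1}f},\quad
 \Lambda_R=(\log2R)^7,\quad c_R=R^{3-\gamma}\Lambda_R^{1/2}.
\]
For $|k|\le\gamma$ we have $\norm f_R\lesssim R^{-k}\norm f_{\HH^k}$ and $\norm f_{\HH^k}\lesssim\sum_RR^k\norm f_R$. An operator bounded on $\HH^{\pm\gamma}$, such as $U(t,s)$, is bounded for the norms $\norm{J\cdot}$ and $\norm\cdot_R$, uniformly in $R$. We have
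\begin{equation}\label{env}
 \norm{u(t)}_R\lesssim c_R,\qquad\norm{(LA)u(t)}_R\lesssim R^{\gamma-2}c_R .
\end{equation}
For the first bound, cut $u_0^\epsilon$ at $|x|\sim R$: the inner part is $O(R^\gamma c_R)$ in $\HH^\gamma$ and the outer part is $O(c_R)$ in $L^2$. For the second, split $u(t)$ spectrally at $H_0=R^\gamma$. The two parts are $O(R^{\gamma-2}c_R)$ in $\HH^{\gamma-2}$ and $O(c_R)$ in $L^2$, and Lemma \ref{Lmap} applies.

For $|\alpha|=4$, let $F_\alpha$ be $\partial^\alpha|x|^\gamma/\alpha!$ minus its rotational average, and let $q_\alpha=\int F_\alpha\rho$. Define
\[
 W_R=\max_L\frac{\norm{Lu}_R}{R^{\gamma-2}c_R},\qquad
 N(t)=\epsilon+\sup_{[0,t]}\Bigl(\sup_RW_R+|\I a|+\sum_\alpha|\I q_\alpha|\Bigr).
\]
Since $Lu$ is bounded in $\HH^{\gamma/2-4-\eta}\subset\HH^{-1}$, we have $N\lesssim1$. Also $W_R(0)\lesssim\epsilon R^{-\gamma}$, $\beta(0)\sim\epsilon$ and $\norm{Lu}_{\HH^{-1-\eta}}\lesssim N$. As $L\rho=2\re(u\,\mathrm{conj}(Lu))$, Lemma \ref{Lmap} gives
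\begin{equation}\label{tame}
 \Bigl|\int b\,L\rho\Bigr|+\Bigl|\int b\,(\rho-\rho^\#)\Bigr|\lesssim N
 \quad\text{if }|\partial^\alpha b|\lesssim\Jbr x^{\gamma-4-2\eta}\text{ for }|\alpha|\le2 .
\end{equation}
The second integral is reduced to the first by integrating along rotations. In particular $|\beta|\lesssim N$.

Let $m$ be the largest integer below $\gamma-2$, so that $m\ge\max(4,\gamma-3)$. In the scaled variable $X=x/R$, put
\[
 v(t,X)=R^{-\gamma}\bigl(V^\#(t,RX)-V(t,0)\bigr).
\]

\begin{lemma}\label{Lpot}
With $c_1=\frac{\gamma(\gamma-2)d}{2(d-1)}$ and $Q=c_1aB+\sum_\alpha q_\alpha x^\alpha$, we have
\[
 V-V^\#=c_1\beta A+Q+V_r,\qquad|V_r|+|LV_r|\lesssim N\Jbr x^{\gamma-2-2\eta}.
\]
On compact sets, $\norm v_{C^{m+2}}\lesssim1$, $\norm{v-|X|^\gamma}_{C^2}\lesssim R^{-2}$ and $\norm{\partial_tv}_{C^1}\lesssim t^\theta R^{-2}$.
\end{lemma}
\begin{proof}
Since $\rho$ is even, we may use the kernel $K_0=\frac12(|x-y|^\gamma+|x+y|^\gamma)$. Let $T_j(x,y)=(y\cdot\nabla)^j|x|^\gamma/j!$ and
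\[
 K=K_0-(T_0+T_2)(x,y)-(T_0+T_2+T_4)(y,x).
\]
Integrate against $\rho-\rho^\#$. By the symmetry of $\rho$, the subtracted terms give $c_1\beta A+Q$. So $V_r=\int K(\rho-\rho^\#)\,dy$ and $LV_r=\int K\,L\rho\,dy$. For $|\alpha|\le2$, Taylor's formula gives
\[
 |\partial_y^\alpha K|\lesssim
 \begin{cases}|x|^{\gamma-4}|y|^{4-|\alpha|}+|x|^4|y|^{\gamma-4-|\alpha|},&|y|\le|x|,\\
 |x|^6|y|^{\gamma-6-|\alpha|}+|x|^{\gamma-2}|y|^{2-|\alpha|},&|x|\le|y|.\end{cases}
\]
Both bounds are $O(\Jbr x^{\gamma-2-2\eta}\Jbr y^{\gamma-4-2\eta})$, so \eqref{tame} applies.

The first two bounds on $v$ follow by differentiating under the integral and using $\int y\rho=0$. For the third, the continuity equation gives
\[
 \partial_t(V-V(t,0))=\int\nabla_y(K_0-|y|^\gamma)\cdot j\,dy .
\]
The $\partial_x^\alpha$ derivative of this kernel is $O(\Jbr x^{\gamma-2-|\alpha|}\Jbr y^{\gamma-3})$ for $|\alpha|\le1$. By interpolation, $u$ is H\"older continuous in time with values in $\HH^{\gamma-3-2\eta}$. Thus $\Jbr y^{\gamma-3-2\eta}u$ and $\Jbr y^{2\eta}\nabla u$ are H\"older continuous in $L^2$. Since $j(0)=0$, we get $\int\Jbr y^{\gamma-3}|j|\lesssim t^\theta$.
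\end{proof}

\subsection{Averaging over the radial motion}

Put
\[
 h=R^{-1-\gamma/2},\quad\omega=R^{\gamma/2-1},\quad e=\tfrac12|\Xi|^2+v(t,X),\quad e_0=\tfrac12|\Xi|^2+|X|^\gamma .
\]
Note that $\omega h=R^{-2}$ and $\omega^{-1}\le R^{-2-\eta}$. To $L=x_j\partial_k-x_k\partial_j$ we associate $\ell=X_j\Xi_k-X_k\Xi_j$. Our Poisson bracket is $\{e,f\}=\nabla_\Xi e\cdot\nabla_Xf-\nabla_Xe\cdot\nabla_\Xi f$.

A \emph{symbol} is a real function of $(X,\Xi)$ supported in a fixed compact subset of $\R^{2d}\setminus\{0\}$, which we enlarge finitely many times. Rotations act on $X$ and $\Xi$ simultaneously.

Fix a radial $\phi\in C_c^\infty(\R^d)$ with integral $1$ whose moments of orders $1$ to $\lceil\gamma\rceil+2$ vanish. Let $\tilde f$ be the mollification of $f$ by $\phi(X)\phi(\Xi)$ at scale $R^{-2}$. Let $\Op(f)$ be the Weyl quantization $\tilde f^w(X,hD_X)$. This construction is equivariant under rotations. We always take $R\ge R_0$ with $R_0$ large.

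We write $S=\OO(\varrho)$ if $\norm{JSJ}\lesssim\varrho$. This property is preserved under composition with operators bounded on $\HH^{\pm\gamma}$. Poincar\'e's inequality on spheres gives $\norm{u-u^\#}_R\lesssim\max_L\norm{Lu}_R$. Hence
\begin{equation}\label{mz}
 S=\OO(\varrho),\quad\Jbr{Su^\#,u^\#}=0\quad\Longrightarrow\quad|\Jbr{Su,u}|\lesssim\varrho R^{\gamma-2}c_R^2W_R .
\end{equation}

\begin{lemma}\label{Lcalc}
Let $f$ and $g$ be symbols, bounded in $C^m$ and in $C^{m-2}$ respectively.
\begin{enumerate}
\item[(a)] For any bounded symbol $f_0$ and monomial $b$ of degree at most $4$, $\Op(f_0)=\OO(\norm{f_0}_\infty)$ and $b\Op(f_0)=\OO(R^4\norm{f_0}_\infty)$.
\item[(b)] If $F$ is homogeneous of degree $k\in\{\gamma-2,\gamma-4\}$ and smooth away from $0$, then $F\Op(g)=R^k(\Op(Fg)+\OO(R^{-2-\eta}))$.
\item[(c)] $i[-\frac12\Delta+V^\#,\Op(f)]=\omega\Op(\{e,f\})+\OO(R^{-2-\eta})$.
\item[(d)] $[V-V^\#-Q,\Op(f)]=\OO(\omega N)$. For $b$ as in \textup{(a)}, $[b,\Op(f)]=\OO(R^4h)$ and $[H,[b,\Op(f)]]=\OO(R^2)$.
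\item[(e)] $\Op(\ell g)=-\frac{ih}2(L\Op(g)+\Op(g)L)+\OO(hR^{-\eta})$ and $[L,\Op(g)]=\OO(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $R^{-2}=h^\delta$ with $\delta=4/(\gamma+2)<1/2$. We use the class $S_\delta$ defined by $\partial^\alpha f=O(h^{-\delta|\alpha|})$, with polynomial weights \cite[Chapter 4]{Zw}. Its unweighted elements give bounded operators. Compositions have the Moyal expansion, with remainder $O(h^{n(1-2\delta)})$ after $n$ terms. So only the sizes of the individual terms need checking.

If a function is bounded in $C^n$, then the derivatives of its mollification up to order $n$ lie in $S_\delta$. For such functions, mollification commutes with products up to $O(R^{-2n})$ and with Poisson brackets up to $O(R^{-2(n-1)})$ in $S_\delta$. The symbol of $R^{-\gamma}H_0$ lies in weighted $S_\delta$ and is elliptic away from the origin. This proves (a).

For a function of $x$, the mollification is the convolution with $\phi_R=R^d\phi(R\,\cdot)$. Let $F$ be homogeneous of degree $k\in(2,\gamma]$ and smooth away from $0$. Scaling and the vanishing moments give $\norm{F-F*\phi_R}_{C_b^n}\lesssim R^{n-k}$ for $n<k$. By Lemma \ref{Lmap}, replacing $F$ by $F*\phi_R$ next to an $\OO(1)$ operator therefore costs $\OO(R^{2-k})$. Likewise, replacing $V$ or $V^\#$ costs $\OO(R^{2-\gamma})$. By \eqref{tame} and the case $n=4$, replacing $V-V^\#$ costs $\OO(N)$. Polynomials of degree at most $4$ are unchanged.

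The relative errors in (b) are now $R^{2-2k}$, $h$ and $R^{-4}$. The errors in (c) are $R^{2-\gamma}$, $\omega h^2$ and $\omega R^{-2(m-1)}$. All are $O(R^{-2-\eta})$, since
\begin{equation}\label{expo}
 R^{-2(m-1)}\le R^{8-2\gamma}\le hR^{-\eta}.
\end{equation}
In (d), Lemma \ref{Lpot} shows that the mollified $V-V^\#-Q$ is $NR^{\gamma-2}$ times an element of weighted $S_\delta$. Its commutator with $\Op(f)$ gains $h^{1-\delta}=hR^2$, and $R^\gamma h=\omega$. Each of the other commutators in (d) gains $h$.

In (e), the vanishing moments give $\widetilde{\ell g}-\ell\tilde g=O(R^{-2(m-1)})$ in $S_\delta$. The quantization of $\ell$ is $-ihL$, and the symmetrized Moyal product of $\ell$ and $\tilde g$ is $\ell\tilde g+O(h^2)$. Now use \eqref{expo}. Finally, the symbol of $[L,\Op(g)]$ is $\{\ell,\tilde g\}$.
\end{proof}

Set
\[
 \MM(f)=\frac{\Jbr{\Op(f)u,u}}{R^{\gamma-2}c_R^2}.
\]
By \eqref{mz}, $|\MM(f)|\lesssim\norm f_\infty W_R$ if $f$ has mean zero. The radial orbits fill the manifold
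\[
 \Gamma=\{(r\vartheta,p\vartheta):\vartheta\in\mathbb S^{d-1},\ (r,p)\in\R^2\setminus\{0\}\}.
\]
Near each point of $\Gamma$, some $d-1$ of the functions $\ell$ are defining functions for it. So a symbol $f$ that is bounded in $C^{m-1}$ and vanishes on $\Gamma$ can be written as $\sum_L\ell g_L$, with $\norm{g_L}_{C^n}\lesssim\norm f_{C^{n+1}}$ for $n\le m-2$. Lemma \ref{Lcalc}(e) then gives
\begin{equation}\label{van1}
 \norm{J\Op(f)u}\lesssim hc_R(1+R^{\gamma-2}N).
\end{equation}
If in addition $f$ has mean zero, then
\begin{equation}\label{van2}
\begin{aligned}
 \MM(f)&=\frac h{R^{\gamma-2}c_R^2}\sum_L\re\Jbr{\Op(g_L)u,-iLu}+O(hR^{-\eta}N)\\
 &=O(h\norm f_{C^1}W_R+hR^{-\eta}N).
\end{aligned}
\end{equation}
Indeed, \eqref{mz} applies to the remainder in (e), because all the other terms vanish when $u$ is replaced by $u^\#$.

Call a time-dependent symbol \emph{admissible} if it is bounded in $C^m$ and $\norm{\partial_tf}_\infty\lesssim t^\theta R^{-2}$. We average such symbols in the classical way (compare \cite{We}).

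For fixed $t$, the Hamiltonian flow $\varphi^s$ of $e$ preserves $\Gamma$. There it is the one-dimensional flow of $\frac12p^2+v(t,r\vartheta)$. By Lemma \ref{Lpot}, it is periodic on the relevant energy levels, with a period $\Pi\sim1$. The flow and the period are bounded in $C^{m+1}$, and their $t$-derivatives are $O(t^\theta R^{-2})$. For admissible $f$, define on $\Gamma$
\[
 \bar f=\frac1\Pi\int_0^\Pi f\circ\varphi^s\,ds,\qquad\chi=\frac1\Pi\int_0^\Pi s\,(f-\bar f)\circ\varphi^s\,ds .
\]
Extend both functions by the nearest-point projection onto $\Gamma$ and an invariant cutoff. Then $\bar f$ and $\chi$ are admissible, and they have mean zero if $f$ does. Moreover,
\begin{equation}\label{coh}
 \{e,\bar f\}=0\quad\text{and}\quad f-\bar f-\{e,\chi\}=0\qquad\text{on }\Gamma .
\end{equation}
Any other extension of $\bar f$ with these properties may be used instead.

\begin{lemma}\label{Lav}
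If $f$ is admissible and has mean zero, then
\begin{gather}
 \MM(f)=\I\bigl(\omega\MM(\{e,f\})+\MM(\partial_tf)\bigr)+O(R^{-2-\eta}N),\label{ehr}\\
 |\MM(\bar f)|\lesssim R^{-2}\I W_R+R^{-2-\eta}N,\qquad|\I\MM(f-\bar f)|\lesssim R^{-2-\eta}N.\label{av}
\end{gather}
If $g$ is admissible and $z_g(t)=U(0,t)\Op(g)u(t)$, then for $0\le s\le t$,
\begin{equation}\label{vec}
 \Bigl\|J\Bigl(\int_s^tz_g-(t-s)z_{\bar g}(s)\Bigr)\Bigr\|\lesssim c_R\tau_R(t),\qquad\tau_R=R^{-\eta}+R^{\gamma-4}N .
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $\Jbr{\Op(f)u,u}$ is the expectation of $i[H,\Op(f)]+\Op(\partial_tf)$. The initial value $\MM(f)(0)$ is $O(\epsilon R^{-\gamma})$. The remainder in Lemma \ref{Lcalc}(c) has zero expectation at $u^\#$, so \eqref{mz} applies to it. By (d), $V-V^\#-Q$ contributes $O(\omega R^{2-\gamma}N)=O(N/\omega)$.

In the terms coming from $Q$ we integrate by parts in time. The coefficients are replaced by their primitives, which are $O(N)$. By (a) and (d), the remaining operators are $\OO(R^2)$. These terms therefore contribute $O(R^{4-\gamma}N)$, and \eqref{ehr} follows. Applying \eqref{ehr} to $\bar f$ and to $\chi$, and using \eqref{coh} and \eqref{van2}, gives \eqref{av}.

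For \eqref{vec} we use only that the coefficients of $Q$ are bounded. Since $R^4h\le R^{-\eta}$ and $\omega\le R^{\gamma-4}$, (c) and (d) give $z_g'=\omega z_{\{e,g\}}+O(c_R\tau_R)$ in the norm $\norm{J\cdot}$. By \eqref{van1}, $\omega z_f=O(c_R\tau_R)$ whenever $f$ vanishes on $\Gamma$. Apply these two facts to $\bar g$ and to the corrector $\chi$ of $g$, and use \eqref{coh}.
\end{proof}

\subsection{Reduction to a scalar equation}

Let $\psi_0=\zeta(|X|)\zeta(|\Xi|)$, where $\zeta\ge0$ is smooth, nonincreasing, compactly supported and equal to $1$ near $0$. Put $\psi=\psi_0-\psi_0(2X,2^{\gamma/2}\Xi)\ge0$. Let $P_R=\psi^w(X,hD_X)$ for $R\ge2$ and $P_1=\psi_0^w(x,D)$. Then $\sum_RP_Ru=u$ in $\Sigma$. Hence $a=\sum a_R$ and $q_\alpha=\sum q_{\alpha,R}$, where
\[
 a_R=\re\Jbr{AP_Ru,u},\qquad q_{\alpha,R}=\re\Jbr{F_\alpha P_Ru,u}.
\]
For $R<R_0$ these are $O(N)$. For $R\ge R_0$, the proof of Lemma \ref{Lcalc}(b) and \eqref{mz} give
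\begin{align*}
 a_R&=R^2\Lambda_R\bigl(\MM(A\psi)+O(R^{-2-\eta}N)\bigr),\\
 q_{\alpha,R}&=\Lambda_R\bigl(\MM(F_\alpha\psi)+O(R^{-2}N)\bigr).
\end{align*}

To extend the average of $A\psi$ off $\Gamma$ we use an analogue of Fradkin's tensor \cite{Fr}:
\[
 \Theta=\frac{B(\Xi)+2|X|^{\gamma-2}B(X)}{2e_0}.
\]
On $\Gamma$ it equals $B(\vartheta)$. We have $\sum_L\ell\,LB=|X|^2\,\Xi\cdot\nabla B-2(X\cdot\Xi)B$, and a direct computation then gives
\begin{equation}\label{frad}
 \{e_0,\Theta\}=-\frac{\gamma-2}{2e_0}\sum_L\ell\,LA .
\end{equation}
Let $D(t,E)\ge0$ be the average of $|X|^{\gamma-2}\psi$ over an orbit in $\Gamma$ with $e=E$. Then $\mathcal A=D(t,e)\Theta$ is an admissible, mean zero extension of $\overline{A\psi}$. Define
\[
 \bar a_R=R^2\Lambda_R\MM(\mathcal A),\qquad\bar a=\sum_{R\ge R_0}\bar a_R .
\]
By \eqref{env}, \eqref{mz} and \eqref{av},
\begin{equation}\label{abar}
 |\bar a_R|\lesssim\Lambda_R\min\bigl(R^{4-\gamma},\ R^2W_R,\ \I W_R+R^{-\eta}N\bigr).
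\end{equation}
Also $|\I(a_R-\bar a_R)|\lesssim\Lambda_R\min(tR^2,R^{-\eta})N$, and summation yields
\begin{equation}\label{aabar}
 |\I(a-\bar a)|\lesssim t^\theta N .
\end{equation}

The symbol $F_\alpha\psi$ lies in $C^{m-2}$. Mollifying it at scale $R^{-1/2}$ changes it by $O(R^{-1})$ and produces a symbol of size $O(R)$ in $C^m$. So \eqref{av} gives
\[
 |q_{\alpha,R}|\lesssim\Lambda_RN,\qquad|\I q_{\alpha,R}|\lesssim R^{-1}\Lambda_RN .
\]
Let $y$ be a Hilbert space valued function of time with bounded $C^{\theta_0}$ norm, $0<\theta_0<1$. We claim that
\begin{equation}\label{young}
 \Bigl\|\int_0^tq_\alpha y\Bigr\|\lesssim t^\theta\bigl(\I N(t)+\norm{y(t)}N(t)\bigr).
\end{equation}
For $R\le1/t$, use the first bound on $q_{\alpha,R}$ and $\norm{y(s)}\le\norm{y(t)}+Ct^{\theta_0}$. For $R>1/t$, replace $y$ by its piecewise linear interpolant with mesh about $1/R$, and integrate that part by parts. This gives the bound $\Lambda_R(R^{-\theta_0}\I N+R^{-1}\norm{y(t)}N)$. Summing over $R$ proves \eqref{young}.

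We now introduce
\begin{gather*}
 c_2=\frac{c_1}{2d}\sum_L\int|\nabla LB|^2|u_0^\epsilon|^2,\qquad\beta_1=\beta(0)-c_2\I^2\bar a,\\
 Y=\I^2\beta_1,\qquad Z=\tfrac12\epsilon t^2+\I^4|\bar a| .
\end{gather*}
The constant $c_2$ has a positive limit as $\epsilon\to0$. Note that $|\beta_1|\lesssim Z''$. For a function $b(x)$, write $y_b(t)=U(0,t)bu(t)$.

\begin{proposition}\label{Pcore}
On an interval $[0,T_0]$ independent of $\epsilon$, we have
\begin{equation}\label{Lu}
 U(0,t)Lu(t)=-ic_1\I(\beta y_{LA})+w_L,\qquad\norm{w_L}_{\HH^{-1+\eta}}\lesssim N,
\end{equation}
and
\[
 N\lesssim\epsilon+Z''',\qquad W_R\lesssim\I|\beta|+R^{-\eta}N,\qquad|\beta-\beta_1|\lesssim t^\theta Z'' .
\]
\end{proposition}
\begin{proof}
Differentiating the equation along rotations gives
\begin{equation}\label{duh}
 U(0,t)Lu(t)=Lu_0^\epsilon-i\I\Bigl(c_1\beta y_{LA}+c_1ay_{LB}+\sum_\alpha q_\alpha y_{Lx^\alpha}+y_{LV_r}\Bigr).
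\end{equation}
For a polynomial $b$ of degree at most $4$ we have $y_b'=U(0,t)\,i[-\frac12\Delta,b]u$. This is checked for $\HH^\gamma$ solutions of the linear equation and extended by density. Since $u$ is bounded in $\HH^{\gamma-3-\eta}$, Lemma \ref{Lmap} and interpolation give the following.
\begin{itemize}
\item $y_{LB}$ is bounded in $\HH^{1+7\eta}$ and Lipschitz in $\HH^{-1+3\eta}$, hence H\"older in $\HH^{1+\eta}$.
\item $y_{Lx^\alpha}$ is bounded in $\HH^{-1+7\eta}$ and Lipschitz in $\HH^{-3}$, hence H\"older in $\HH^{-1+\eta}$.
\item $y_{LV_r}=O(N)$ in $\HH^{-1+\eta}$, and $y_{LA}$ is bounded in $\HH^{-1-\eta}$.
\end{itemize}
Integrate the term with $a$ by parts, and use \eqref{aabar} and \eqref{young}. We obtain
\[
 \norm{w_L}_{\HH^{-1+\eta}}\lesssim\epsilon+\sup_{[0,t]}|\I a|+t^\theta N\lesssim\epsilon+\I|\bar a|+t^\theta N .
\]
In particular \eqref{Lu} holds. By \eqref{env}, $W_R\lesssim\I|\beta|+R^{-\eta}\max_L\norm{w_L}_{\HH^{-1+\eta}}$. We also have $|\beta|\lesssim N$, and $|\I q_\alpha|\lesssim t^\theta N$ by \eqref{young}. Hence $N\lesssim\epsilon+\I|\bar a|+t^\theta N$, and the last term is absorbed for small $t$.

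Since $\sum_LL^2B=-2dB$, we have
\[
 \beta(t)=\frac1d\sum_L\re\Jbr{y_{LB}(t),U(0,t)Lu(t)} .
\]
Insert \eqref{duh}. The initial term gives $\beta(0)+O(t^\theta\epsilon)$. For real $b$, the kernel $\re\Jbr{y_{LB}(t),-iy_b(s)}$ vanishes when $t=s$. So the terms with $LA$ and $LV_r$ are $O(t^\theta\I N)$, by the H\"older continuity of $y_{LB}$. By \eqref{young}, the same is true of the terms with $q_\alpha$. In the term with $a$ we integrate by parts. There are no boundary terms, and
\[
 \re\Jbr{y_{LB}(t),-iy_{LB}'(s)}=\tfrac12\int|\nabla LB|^2\rho(s)+O(t^\theta)=\tfrac12\int|\nabla LB|^2|u_0^\epsilon|^2+O(t^\theta).
\]
Thus $\beta=\beta(0)-c_2\I^2a+O(t^\theta(\epsilon+\I N))$. Now use \eqref{aabar} and $\epsilon+\I N\lesssim Z''$.
\end{proof}

\begin{proposition}\label{Ptail}
There are numbers $\kappa_R=O(\Lambda_R)$ such that, on $[0,T_0]$,
\begin{gather}
 |\bar a_R|\lesssim\Lambda_R\min(R^{4-\gamma},Z+R^{-\eta}N),\label{t1}\\
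 |\bar a_R-\kappa_RY|\lesssim\Lambda_R(t^\theta Z+\tau_RN).\label{t2}
\end{gather}
The ratio $\kappa_R/\Lambda_R$ has a positive limit as $R\to\infty$ and $\epsilon\to0$.
\end{proposition}
\begin{proof}
Proposition \ref{Pcore} gives $\I W_R\lesssim Z+R^{-\eta}N$, so \eqref{t1} follows from \eqref{abar}. By \eqref{frad},
\[
 \{e,\mathcal A\}=\sum_L\ell g_L+D(t,e)\{e-e_0,\Theta\},\qquad g_L=-\frac{(\gamma-2)D(t,e)}{2e_0}\,LA .
\]
The symbols $g_L$ are admissible. The last term has mean zero, vanishes on $\Gamma$, and is $O(R^{-2})$ in $C^1$. Hence \eqref{ehr} and \eqref{van2} give
\[
 \bar a_R=R^{\gamma-4}\sum_L\I\re\Jbr{\Op(g_L)u,-iLu}+O\bigl(\Lambda_R(t^\theta Z+R^{-\eta}N)\bigr).
\]
Insert \eqref{Lu}. The contribution of $w_L$ is $O(R^{\gamma-4}c_RR^{1-\eta}N)=O(\Lambda_RR^{-\eta}N)$. The other contribution is
\[
 -c_1R^{\gamma-4}\sum_L\int_0^t\beta(s)\re\Bigl\langle\int_s^tz_{g_L},\,y_{LA}(s)\Bigr\rangle\,ds .
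\]
By \eqref{vec}, \eqref{env} and Lemma \ref{Lcalc}(b), this equals
\[
 \int_0^t(t-s)\beta(s)k_R(s)\,ds+O(\Lambda_R\tau_RN),
\]
where
\[
 k_R=c_1R^{2\gamma-6}\Jbr{\Op(G)u,u},\qquad G=-\sum_L\bar g_L\,LA .
\]
We have $|k_R|\lesssim\Lambda_R$, so replacing $\beta$ by $\beta_1$ costs $O(\Lambda_Rt^\theta Z)$. The symbol $G$ is admissible, and $\Jbr{\Op(G)u,u}=\Jbr{z_G,u_0^\epsilon}$. Thus \eqref{vec} gives
\[
 \I k_R=\kappa_Rt+O(\Lambda_R\tau_R),\qquad\kappa_R=c_1R^{2\gamma-6}\Jbr{\Op(\bar G(0))u_0^\epsilon,u_0^\epsilon}.
\]
By \eqref{aabar}, $|\beta_1|+|\beta_1'|\lesssim N$. An integration by parts now proves \eqref{t2}.

It remains to find the limit. As $R\to\infty$, the restriction of $\bar G$ to $\Gamma$ converges uniformly to
\[
 G_0=\frac{(\gamma-2)D_0(e_0)}{2e_0}\Bigl(\overline{|r|^{\gamma-2}}\Bigr)^2\sum_L(LB)(\vartheta)^2\ge0 .
\]
Here $D_0$ and the average are taken for the flow of $e_0$. The function $G_0(X,0)$ is supported in an annulus and is not identically zero.

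We have $\norm{u_0^\epsilon-u_0}_R\lesssim\epsilon c_R$. Since $|\partial^\alpha u_0|\lesssim\Jbr x^{-|\alpha|}u_0$, a Taylor expansion at $\Xi=0$ gives $\Op(\bar G)u_0=\bar G(x/R,0)u_0+o(c_R)$ in the norm $\norm{J\cdot}$. By \eqref{datum}, $\kappa_R/\Lambda_R$ therefore tends to a positive multiple of $\int G_0(X,0)|X|^{6-2\gamma-d}\,dX>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Suppose that $u^*$ is radial on $[0,T]$ for some $0<T\le T_0$. Then, for each $R$, $W_R\to0$ uniformly on $[0,T]$ as $\epsilon\to0$. By \eqref{abar}, $Z(T)\to0$.

Proposition \ref{Ptail} provides $\kappa>0$ such that
\[
 \sum_{R\ge R_0,\ R^{\gamma-4}\le e^n}\kappa_R=(\kappa+o(1))n^8\qquad(n\to\infty,\ \epsilon\to0).
\]
Define $\mu>0$ by $4\mu^4=\kappa\lim c_2$, and fix $0<\sigma<\mu$.

\subsubsection*{Step 1}
We choose a time and a scale. Let $t_0$ maximize
\[
 \frac1{\sigma|\log Z(t)|}-t
\]
on $[0,T]$, with the value $0$ at $t=0$. Since $Z\ge\epsilon t^2/2$, the maximum is positive. Hence $0<t_0\le1/(\sigma|\log Z(T)|)\to0$. Put
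\[
 Z_0=Z(t_0),\quad n=|\log Z_0|\to\infty,\quad\nu=n^2,\quad s=\nu(t-t_0),\quad s_\epsilon=\nu t_0 .
\]
The function $-1/x$ is convex for $x<0$, so maximality gives $Z(t)\le Z_0e^{\sigma s}$ on $[0,T]$. The first four derivatives of $Z$ are nonnegative, so $Z^{(j)}(t)\le j!\,\nu^jZ(t+1/\nu)$ for $j\le3$. For $t\le T/2$ we obtain
\begin{equation}\label{bounds}
 |Y|+\nu^{-1}|Y'|+\nu^{-2}\epsilon+\nu^{-3}N\lesssim Z_0e^{\sigma s}.
\end{equation}
In particular $b_\epsilon:=\beta(0)/(\nu^2Z_0)\lesssim e^{-\sigma s_\epsilon}$.

\subsubsection*{Step 2}
We identify the limit equation. Let $s$ range over a bounded set, so that $t\to0$. Define $R_*$ by $R_*^{\gamma-4}=1/(\nu^6Z_0)$.

By \eqref{bounds}, the errors in \eqref{t2} for $R\le R_*$ add up to $O((t^\theta n^8+n^7)Z_0)$. There are $O(\log n)$ dyadic numbers $R>R_*$ with $R^{\gamma-4}\le1/Z_0$. For these we use the second bound in \eqref{t1}, and for larger $R$ we use the first. Together they contribute $O(n^7Z_0\log n)$. Since $\nu^4=n^8$, we conclude that
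\begin{equation}\label{lim}
 \frac{\bar a}{\nu^4Z_0}=\kappa\frac Y{Z_0}+o(1),\qquad\text{locally uniformly in }s .
\end{equation}

Regard $Y/Z_0$ as a function of $s$. Its fourth derivative is $-c_2\bar a/(\nu^4Z_0)$, and its Cauchy data at $s=-s_\epsilon$ are $(0,0,b_\epsilon,0)$. Along a subsequence, $s_\epsilon\to s_*\in[0,\infty]$ and $b_\epsilon\to b$. By \eqref{bounds} and \eqref{lim}, we may also assume that $Y/Z_0$ converges locally uniformly to a function $Y_*$ with
\[
 Y_*''''=-4\mu^4Y_*,\qquad|Y_*|\lesssim e^{\sigma s}\qquad(s>-s_*).
\]
If $s_*<\infty$, then $Y_*=\frac b{2\mu^2}\sin(\mu(s+s_*))\sinh(\mu(s+s_*))$, and $\sigma<\mu$ forces $b=0$. If $s_*=\infty$, then $Y_*=0$, because the characteristic roots have real parts $\pm\mu$. In both cases $Y_*=0$ and $b_\epsilon s_\epsilon^2\to0$.

\subsubsection*{Step 3}
Summing \eqref{t1}, with the split at $R^{\gamma-4}=1/Z$, gives $|\bar a|\lesssim Z|\log Z|^8+N$. For $s\le0$ this implies
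\[
 \frac{|\bar a|}{\nu^4Z_0}\lesssim(1+|s|)^8e^{\sigma s}.
\]
By \eqref{lim} and Step 2, the left side tends to $0$ pointwise. Since $\beta(0)\sim\epsilon$, dominated convergence yields
\[
 1=\frac{Z(t_0)}{Z_0}\lesssim b_\epsilon s_\epsilon^2+\int_{-s_\epsilon}^0|s|^3\frac{|\bar a|}{\nu^4Z_0}\,ds\longrightarrow0 .
\]
This contradiction shows that $u^*$ is not radial on $[0,T]$. The case of general $\lambda<0$ follows by scaling. \qed

\end{document}
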